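\documentclass[amssymb,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{slashed}

\begin{document}

\title{$P$-wave charmed baryons from QCD sum rules at order $\alpha_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $\mathcal O(\alpha_s)$ corrections to the perturbative two-point functions of all eight $P$-wave heavy baryon currents in heavy quark effective theory (HQET), for both $\rho$- and $\lambda$-mode excitations. The results are in closed form, and they multiply the perturbative term by $2.1$--$2.9$. We also derive the one-gluon-exchange term of the chromomagnetic sum rule for all six doublets. It is new for the two doublets with $j_l=2$, and it corrects an earlier value for the $\rho$-mode doublet assigned to $\Lambda_c(2595)$ and $\Lambda_c(2625)$. At a common Borel mass and threshold, all four $\lambda$-mode currents now meet the usual convergence and pole criteria, whereas only one does at lowest order. The splitting of the $\rho$-mode $\Lambda_c$ doublet rises from $50$ MeV to $57$--$124$ MeV, while the $\lambda$ mode gives $19$--$40$ MeV. The measured value is $36$ MeV. The preference of the lowest-order sum rules for the $\rho$ mode does not survive these corrections.
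\end{abstract}

\keywords{excited heavy baryons, QCD sum rules, heavy quark effective theory, radiative corrections}
\maketitle

\section{Introduction}

The states $\Lambda_c(2595)$, $\Lambda_c(2625)$, $\Xi_c(2790)$ and $\Xi_c(2815)$ are the lightest negative-parity charmed baryons. Many more $P$-wave candidates have been seen in the $\Sigma_c$, $\Xi_c'$, $\Omega_c$ and bottom sectors~\cite{pdg}. Their orbital excitation can lie between the two light quarks ($\rho$ mode) or between the light pair and the heavy quark ($\lambda$ mode). Quark models put the $\lambda$ mode lower~\cite{Copley}.

HQET sum rules for these states were studied in Refs.~\cite{Huang,Wang}. Chen {\it et al.}~\cite{Chen} treated all eight multiplets. For the four states above they found a working window with a $\rho$-mode current and none with the $\lambda$-mode current. Their analysis has since been extended to bottom baryons, decays and mixing~\cite{Mao,anti,Zhang}.

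In these works the two-point functions have no radiative corrections. Such corrections are known to be large for baryon currents without derivatives~\cite{GKY,Nishikawa}. The recent analysis of Ref.~\cite{Zhang} notes that currents with a covariant derivative need a dedicated calculation, and leaves it open. The chromomagnetic sum rules of Refs.~\cite{Chen,Zhang} also omit the perturbative term, which starts at $\mathcal O(\alpha_s)$. Wang and Huang~\cite{Wang} gave that term for the four doublets with $j_l=1$.

Here we obtain both sets of $\mathcal O(\alpha_s)$ terms for every $P$-wave multiplet. We assemble the three-quark correlator in position space from corrections to pairs of lines, an idea used for other currents by Groote, K\"orner and Pivovarov~\cite{GKP}. The equations of motion then reduce all eight currents to known two-point functions and two further ones, which we derive. Our main results are Eqs.~(\ref{eq:main}) and (\ref{eq:sigma}), with the coefficients of Table~\ref{tab:coef}.

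Section~\ref{sec:current} puts the currents in two-component form. Section~\ref{sec:leading} treats the static limit, and Sec.~\ref{sec:mag} the chromomagnetic term. Section~\ref{sec:num} gives the numerical consequences and their limitations. The two auxiliary calculations are in the appendices.

\section{Interpolating fields}
\label{sec:current}

We use the currents and the labels $[F,j_l,s_l,\rho/\lambda]$ of Ref.~\cite{Chen}. Apart from matrices that couple the spins, they are
\begin{equation}
\epsilon_{abc}\left[(D_t^\mu q_1^{aT})\,C\Gamma q_2^b\pm q_1^{aT}C\Gamma\,(D_t^\mu q_2^b)\right]h_v^c\,.
\end{equation}
The upper sign gives the $\lambda$ mode and the lower sign the $\rho$ mode. We have $\Gamma=\gamma_5$ for $s_l=0$ and $\Gamma=\gamma_t^\nu$ for $s_l=1$, and the indices are projected on $j_l$. We take the light quarks massless and of different flavors. Identical flavors change only the normalization.

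In the rest frame, split each quark into Weyl fields $\psi$ of chirality $\eta=\pm1$. The matrix $C\gamma_5$ pairs equal chiralities in a spin singlet, and $C\gamma_t^\nu$ pairs opposite chiralities in a spin triplet. The two chirality assignments contribute equally and do not interfere in perturbation theory. It is therefore enough to study
\begin{equation}
J^i=h_v\,(P_1^i\pm P_2^i)\,\psi_1\psi_2\,,\qquad \bm P=-i\bm D\,,\qquad \varsigma\equiv\pm\eta_1\eta_2\,.
\end{equation}
We write $\bm S=(\bm\sigma_1+\bm\sigma_2)/2$ for the light spin, and $(\ell^k)_{ij}=-i\epsilon^{kij}$ for the orbital angular momentum acting on the index $i$.

The Borel-transformed correlator is the Euclidean correlator at time separation $\tau=2/T$. The free propagator is
\begin{equation}
G_0(x)=\frac{x_0+i\eta\,\bm\sigma\cdot\bm x}{2\pi^2x^4}\,.
\end{equation}
Let $\langle\cdots\rangle$ denote a single-quark correlator on the time axis, divided by $1/(2\pi^2\tau^3)$ and multiplied by $\tau$ for each derivative. In $\langle P^iP^j\rangle$ one derivative acts at each end. Then
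\begin{equation}
\langle1\rangle=1\,,\qquad\langle P^i\rangle=\eta\sigma^i\,,\qquad\langle P^iP^j\rangle=4\delta^{ij}\,.
\end{equation}
The free correlator of $J^i$ is thus proportional to
\begin{equation}
n=8+\varsigma U\,,\qquad U^{ij}=\sigma_1^i\sigma_2^j+\sigma_2^i\sigma_1^j\,.
\end{equation}
On the singlet $U=-2$. On the triplet, with Cartesian spin indices, $U^{ij}_{ab}=2(\delta_{ij}\delta_{ab}-\delta_{ib}\delta_{ja}-\delta_{ia}\delta_{jb})$, so $U=-6,\,4,\,0$ for $j_l=0,1,2$. The resulting $n$, listed in Table~\ref{tab:coef}, reproduce the lowest-order spectral densities of Ref.~\cite{Chen}.

The equation of motion $\eta\,\bm\sigma\cdot\bm P\psi=iD_0\psi$ gives the decomposition
\begin{equation}
P^i\psi=\chi^i+\frac{\eta}{3}\,\sigma^i\,iD_0\psi\,,\qquad\sigma^i\chi^i=0\,.
\label{eq:split}
\end{equation}
The field $\chi^i$ has angular momentum $3/2$, with projector $\mathcal P=(2+\bm\sigma\cdot\bm\ell)/3$. We call $p$ the expectation value of $\mathcal P$ for either quark. It equals $2/3$ for $s_l=0$. For $s_l=1$ it equals $0,\,1/3,\,1$ when $j_l=0,1,2$.

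\section{The sum rules in the static limit}
\label{sec:leading}

At order $g_s^2$ each diagram contains one gluon, with its ends on two of the lines $1,2,Q$ or twice on the same line. A gluon from a covariant derivative belongs to the line on which the derivative acts. The color factor is $-2/3$ for different lines and $4/3$ for the same line.

Consider three Abelian theories. In each, one pair of lines has charges $\pm e$ with $e^2=2g_s^2/3$, and the third line is neutral. Adding the three gives $-e^2$ for each exchange diagram and $2e^2$ for each same-line diagram. These are the QCD factors. In each theory the current is a sum of gauge-invariant bilinears times a free field, so its correlator factorizes in position space. Hence
\begin{equation}
\frac{\Pi^{\rm pert}(\tau)}{\Pi^{\rm free}(\tau)}=1+a\,(\delta_{hl}+\delta_{ll})\,,\qquad a\equiv\frac{e^2}{16\pi^2}=\frac{\alpha_s}{6\pi}\,.
\end{equation}
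Here $\delta_{hl}$ is the sum of the two heavy--light pairs and $\delta_{ll}$ comes from the light--light pair. Published meson correlators can be used with $C_F\alpha_s/4\pi\to a$.

We renormalize $h_v\psi$, the $\gamma$-traceless operator $h_v\chi^i$, and the light bilinears below in the $\overline{\rm MS}$ scheme, keeping the axial current conserved. The remaining operators are fixed by the four-dimensional identities (\ref{eq:split}) and (\ref{eq:eom}). This defines our scheme. We use
\begin{equation}
L=\ln\frac{\mu\tau e^{\gamma_E}}{2}\,,\qquad H_k=\sum_{m=1}^k\frac1m\,,
\end{equation}
and $\omega$ denotes twice the residual energy. Under the Borel integral of $\omega^k$, the logarithm $\ln(\omega/\mu)$ becomes $H_k-L$.

\medskip\noindent{\it The heavy--light pairs.} The spectral densities of $h_v\psi$ and $h_v\chi^i$ are
\begin{align}
\rho_\psi&\propto\omega^2\left[1+a\left(17+\frac{4\pi^2}{3}-6\ln\frac\omega\mu\right)\right],\label{eq:rpsi}\\
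\rho_\chi&\propto\omega^4\left[1+a\left(\frac{19}{2}+\frac{4\pi^2}{3}\right)\right].\label{eq:rchi}
\end{align}
The first is the result of Ref.~\cite{BG}, and the second is derived in Appendix~\ref{app:hl}. In position space the corrections are
\begin{equation}
\delta_\psi=8+\frac{4\pi^2}{3}+6L\,,\qquad\delta_\chi=\frac{19}{2}+\frac{4\pi^2}{3}\,.
\end{equation}
Rotational symmetry forbids a mixed $\psi$--$\chi$ correlator. Since $D_0h_v=0$, the last term of Eq.~(\ref{eq:split}) is a total time derivative of $h_v\psi$. Differentiating $\tau^{-3}(1+a\delta_\psi)$ once and twice gives, for the charged quark,
\begin{align}
\langle1\rangle&=1+a\delta_\psi\,,\qquad\langle P^i\rangle=\eta\sigma^i(1+a\delta_\psi-2a)\,,\nonumber\\
\langle P^iP^j\rangle&=4\mathcal P^{ij}(1+a\delta_\chi)+4(1-\mathcal P)^{ij}\left(1+a\delta_\psi-\tfrac72a\right).
\end{align}
We multiply by the free correlators of the other quark, use $\varsigma U=n-8$, and add the two pairs:
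\begin{align}
\delta_{hl}&=2\delta_\psi+\frac2n\left[4p(\delta_\chi-\delta_\psi)-14(1-p)-2(n-8)\right]\nonumber\\
&=12+\frac{8\pi^2}{3}+12L+\frac{4+40p-48pL}{n}\,.
\label{eq:hl}
\end{align}

\medskip\noindent{\it The light--light pair.} After charge conjugation of one quark, the diquark is a flavor-nonsinglet meson bilinear. An overall $\gamma_5$ does not affect its perturbative correlator. With $\overleftrightarrow D=\overrightarrow D-\overleftarrow D$, the equations of motion give
\begin{equation}
\bar q\overleftrightarrow D^\mu q=i\partial_\nu(\bar q\sigma^{\mu\nu}q)\,,\qquad
\bar q\gamma^{[\mu}\overleftrightarrow D^{\nu]}q\propto\epsilon^{\mu\nu\alpha\beta}\partial_\alpha(\bar q\gamma_\beta\gamma_5q)\,,\qquad
\bar q\gamma_\mu\overleftrightarrow D^\mu q=0\,.
\label{eq:eom}
\end{equation}
The eight diquarks are therefore as follows.
\begin{itemize}
\item $[\bar{\bf 3}_F,1,0,\lambda]$ is the gradient of the scalar current.
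\item $[{\bf 6}_F,1,0,\rho]$ is the divergence of the tensor current.
\item The three $[{\bf 6}_F,j_l,1,\lambda]$ are gradients of the vector current, and $[\bar{\bf 3}_F,1,1,\rho]$ is the curl of the axial current.
\item $[\bar{\bf 3}_F,0,1,\rho]$ and $[\bar{\bf 3}_F,2,1,\rho]$ are the $00$ and traceless $ij$ components of $O^{\mu\nu}=\bar q\gamma^{(\mu}i\overleftrightarrow D^{\nu)}q$.
\end{itemize}
Their spectral densities in $s=q^2$ carry the correction factors
\begin{align}
&\text{scalar:}&&1+a\left(17-6\ln\frac{s}{\mu^2}\right),&&\text{vector, axial:}&&1+3a\,,\nonumber\\
&\text{tensor:}&&1+a\left(\frac73+2\ln\frac{s}{\mu^2}\right),&&O^{\mu\nu}O_{\mu\nu}:&&1+a\left(-\frac{101}{9}+\frac{16}{3}\ln\frac{s}{\mu^2}\right).
\label{eq:light}
\end{align}
The first three are standard; see Ref.~\cite{CM}. Correlators of $O^{\mu\nu}$ were computed in Ref.~\cite{Gracey}, and Appendix~\ref{app:ll} derives the contraction needed here.

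A density $s^k$ transforms into $x^{-2k-4}$, with $\ln(s/\mu^2)\to H_k+H_{k+1}-2L$ and $\tau\to|x|$ in $L$. The first two diquarks thus have the correlators
\begin{equation}
-\partial_i\partial_j\,\frac{1+a(2+12L)}{x^6}\,,\qquad(\delta_{ij}\Box-\partial_i\partial_j)\,\frac{1+a(22/3-4L)}{x^6}\,.
\end{equation}
On the time axis these two operators multiply $x^{-2m}$ by $2m\,\delta_{ij}/\tau^2$ and $(4m^2-2m)\delta_{ij}/\tau^2$. The logarithms follow by differentiating in $m$ at $m=3$. We find $\delta_{ll}=12L$ and $\delta_{ll}=44/5-4L$, respectively. The vector and axial cases give $\delta_{ll}=3$.

At this order the $\beta$ function does not enter, and $O^{\mu\nu}$ is a conformal primary~\cite{BKM}. Its correlator has a single tensor structure, so all components receive the same relative correction. Taking $k=2$ in the contracted correlator gives $\delta_{ll}=59/9-32L/3$. Appendix~\ref{app:ll} checks this without conformal symmetry.

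\medskip\noindent{\it The sum rule.} We add $\delta_{hl}$ and $\delta_{ll}$ and replace $L\to H_7-\ln(\omega/\mu)$, where $H_7=363/140$. This gives
\begin{align}
\Pi(\omega_c,T)=f^2e^{-2\overline\Lambda/T}=N\bigg\{&\frac{n}{35840\pi^4}\int_0^{\omega_c}\!d\omega\,\omega^7e^{-\omega/T}\left[1+\frac{\alpha_s}{6\pi}\left(r+\frac{8\pi^2}{3}-\gamma\ln\frac\omega\mu\right)\right]\nonumber\\
&+\frac{c_G\langle g_s^2GG\rangle T^4}{64\pi^4}+\frac{M_0^2\langle\bar qq\rangle^2}{4}-\frac{M_0^4\langle\bar qq\rangle^2}{16T^2}\bigg\}\,,
\label{eq:main}
\end{align}
with $r$ and $\gamma$ in Table~\ref{tab:coef}. The normalization $N$ and the second line are taken from Ref.~\cite{Chen}. For $j_l=1$ the counterterm is not proportional to the current itself, because the two parts of Eq.~(\ref{eq:split}) renormalize differently. There $\gamma$ comes from a diagonal element of the anomalous-dimension matrix.

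\begin{table}[htb]
\caption{Coefficients in Eqs.~(\ref{eq:main}) and (\ref{eq:sigma}). The last three columns are read from Ref.~\cite{Chen}.}
\label{tab:coef}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|ccc|cc|ccc|ccc}
\hline\hline
Multiplet&$\varsigma$&$n$&$p$&$\delta_{hl}-\frac{8\pi^2}{3}$&$\delta_{ll}$&$r$&$\gamma$&$w$&$N$&$c_G$&$w_G$\\
\hline
$[\bar{\bf 3}_F,1,0,\lambda]$&$+$&6&$\frac23$&$\frac{154}{9}+\frac{20}{3}L$&$12L$&$\frac{2948}{45}$&$\frac{56}{3}$&4&1&$-\frac18$&4\\
$[{\bf 6}_F,0,1,\lambda]$&$-$&14&0&$\frac{86}{7}+12L$&3&$\frac{232}{5}$&12&--&1&$\frac38$&--\\
$[{\bf 6}_F,1,1,\lambda]$&$-$&4&$\frac13$&$\frac{49}{3}+8L$&3&$\frac{4208}{105}$&8&4&2&$-\frac12$&4\\
$[{\bf 6}_F,2,1,\lambda]$&$-$&8&1&$\frac{35}{2}+6L$&3&$\frac{1262}{35}$&6&8&$\frac{20}{9}$&$-\frac34$&8\\
\hline
$[{\bf 6}_F,1,0,\rho]$&$-$&10&$\frac23$&$\frac{226}{15}+\frac{44}{5}L$&$\frac{44}{5}-4L$&$\frac{19064}{525}$&$\frac{24}{5}$&20&1&$-\frac38$&4\\
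$[\bar{\bf 3}_F,0,1,\rho]$&$+$&2&0&$14+12L$&$\frac{59}{9}-\frac{32}{3}L$&$\frac{7564}{315}$&$\frac43$&--&1&$\frac18$&--\\
$[\bar{\bf 3}_F,1,1,\rho]$&$+$&12&$\frac13$&$\frac{121}{9}+\frac{32}{3}L$&3&$\frac{13892}{315}$&$\frac{32}{3}$&28&2&$-\frac12$&12\\
$[\bar{\bf 3}_F,2,1,\rho]$&$+$&8&1&$\frac{35}{2}+6L$&$\frac{59}{9}-\frac{32}{3}L$&$\frac{538}{45}$&$-\frac{14}{3}$&8&$\frac{20}{9}$&$-\frac{13}{4}$&8\\
\hline\hline
\end{tabular}
\end{table}

There are two checks. For the ground-state currents with $\Gamma=\gamma_5$ and $\gamma_t^\nu$, the same reduction gives $2\delta_\psi+2+12L$ and $2\delta_\psi+3$. These correspond to $(r,\gamma)=(364/5,24)$ and $(232/5,12)$, in agreement with the three-loop calculation of Ref.~\cite{GKY}. Next, the $[{\bf 6}_F,0,1,\lambda]$ current is a total time derivative of $(q_1^TC\slashed vq_2)h_v$. It must therefore also have $(r,\gamma)=(232/5,12)$, as it does in Table~\ref{tab:coef}.

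\section{The chromomagnetic sum rules at order $1/m_Q$}
\label{sec:mag}

In the convention of Ref.~\cite{Chen}, the chromomagnetic energy is $C_{mag}\Sigma\,\bm S_Q\cdot\bm j_l/m_Q$. The splitting of a doublet is
\begin{equation}
\Delta m=\frac{2j_l+1}{2m_Q}\,C_{mag}\Sigma\,.
\end{equation}
At order $\alpha_s$ the gluon from the chromomagnetic vertex is absorbed by one light quark, again with $e^2=2g_s^2/3$.

Place the vertex at the origin. The heavy quark has magnetic moment $\bm m=-e\bm S_Q/m_Q$. Inserting $-H_{mag}=\bm m\cdot\bm B(0)$ produces the field $\bm A=\bm\nabla\mathcal D\times\bm m$, where $\mathcal D=1/(4\pi^2x^2)$. This field has no time component and vanishes on the time axis. Neither the heavy line nor the gluon in a covariant derivative contributes.

Write $X=x_0+i\eta\,\bm\sigma\cdot\bm x$, and similarly $Y$ for $y$ and $Z$ for $z=x-y$. A bar reverses the sign of $\bm\sigma$. With $M=\bm\sigma\cdot\bm m$ we have $\eta\,\bm\sigma\cdot\bm A=-\frac12[\bar G_0,M]$, so the light propagator changes by
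\begin{equation}
\delta G(x,y)=-\frac e2\int d^4u\;G_0(x-u)\,[\bar G_0(u),M]\,G_0(u-y)\,.
\end{equation}
Now $G_0=-e_\mu\partial_\mu\mathcal D$ with $e_\mu=(1,i\eta\bm\sigma)$. Each term of the commutator is then a derivative of the star--triangle integral~\cite{star}
\begin{equation}
\int d^4u\;G_0(x-u)\,\bar G_0(u)\,\mathcal D(u-y)=\frac{Z\bar Y}{16\pi^4x^2y^2z^2}
\end{equation}
or of its conjugate. Using $e_\mu Qe_\mu=-2\bar Q$ for any quaternion $Q$, and $\bar e_\mu Me_\mu=0$, we obtain
\begin{equation}
\delta G=\frac{e}{16\pi^4x^2y^2z^2}\left[X\left(\frac{\bar YM}{y^2}-\frac{M\bar X}{x^2}\right)Y+\frac{Z(M\bar X-\bar YM)Z}{z^2}\right].
\label{eq:dG}
\end{equation}

Equal Borel parameters correspond to $x_0=-y_0=\tau/2$. Put $\xi=i\eta\,\bm\sigma\cdot\bm x$ and $\zeta=i\eta\,\bm\sigma\cdot\bm y$. To first order in each of $\bm x$ and $\bm y$,
\begin{align}
\delta G=\frac{e}{\pi^4\tau^6}\Big[&2\tau M+3\xi M-M\xi+\zeta M-3M\zeta\nonumber\\
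&+\frac1\tau\left(3\xi\zeta M+3M\xi\zeta-5\xi M\zeta+\zeta M\xi+6\,\bm x\cdot\bm y\,M\right)\Big].
\end{align}
The derivatives act as $-i\partial/\partial x^i$ at the sink and $i\partial/\partial y^j$ at the source. In units of $4e/(\pi^2\tau^2)$, the single-quark correlators with the insertion are
\begin{align}
\langle1\rangle&=M\,,\qquad\langle P^i\rangle_{\rm sink,\,source}=\eta\left[m^i\pm2i(\bm m\times\bm\sigma)^i\right],\nonumber\\
\langle P^iP^j\rangle&=6(\bm m\cdot\bm\ell)^{ij}+2\left(m^i\sigma^j+m^j\sigma^i-\delta^{ij}M\right).
\end{align}
Multiplying by the free correlators of the spectator and summing over both quarks gives
\begin{equation}
W=12\,\bm m\cdot\bm\ell+4\,\bm m\cdot\bm S+4V+2\varsigma\left(V+\{\bm m\cdot\bm\ell,U\}\right),\qquad V^{ij}=m^iS^j+m^jS^i\,.
\end{equation}

Within a multiplet we write $W=w\,\bm m\cdot\bm j_l$. In units of $\bm m\cdot\bm j_l$, the operators $(\bm m\cdot\bm\ell,\,\bm m\cdot\bm S,\,V)$ equal $(1,0,0)$ for $s_l=0$. For $s_l=1$ they equal $(\frac12,\frac12,2)$ when $j_l=1$ and $(\frac12,\frac12,0)$ when $j_l=2$. In these three cases
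\begin{equation}
w=12-8\varsigma\,,\qquad w=16+12\varsigma\,,\qquad w=8\,.
\end{equation}
Before continuum subtraction, the ratio of the perturbative three- and two-point functions is thus $\Sigma=(8\alpha_sT^2/3\pi)\,w/n$.

As in Refs.~\cite{Neubert,Wang}, we integrate the double spectral density over the difference of the two energies and impose the threshold on their mean. The sum rule is
\begin{equation}
f^2\Sigma\,e^{-2\overline\Lambda/T}=N\left\{\frac{\alpha_s\,w}{967680\pi^5}\int_0^{\omega_c}d\omega\,\omega^9e^{-\omega/T}+\frac{w_G\langle g_s^2GG\rangle T^6}{1024\pi^4}\right\}.
\label{eq:sigma}
\end{equation}
The condensate term is that of Ref.~\cite{Chen}. The expressions printed there include a factor $d_M=2j_l+2$, which is written explicitly in Ref.~\cite{Zhang}. We have divided it out, and this reproduces the numerical values of Ref.~\cite{Chen}.

Three of our four $j_l=1$ values of $w$ agree with Eq.~(11) of Ref.~\cite{Wang}. For $[\bar{\bf 3}_F,1,1,\rho]$ the coefficient printed there corresponds to $w=20$, whereas we find $28$. We checked this entry in a second way. By Eq.~(\ref{eq:eom}) the current is the time derivative of a spin triplet minus the gradient of a spin singlet. In this form its free norm is $42+10-2\times14=2\times12$. The same three terms, evaluated with Eq.~(\ref{eq:dG}), give $136+20-2\times50=2\times28$.

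\section{Numerical results and discussion}
\label{sec:num}

To isolate the new terms we keep the inputs of Ref.~\cite{Chen}:
\begin{gather}
\langle\bar qq\rangle=-(0.24\mbox{ GeV})^3,\qquad M_0^2=0.8\mbox{ GeV}^2,\qquad\langle g_s^2GG\rangle=0.48\mbox{ GeV}^4,\nonumber\\
m_c=1.275\mbox{ GeV},\qquad C_{mag}=1\,.
\end{gather}
We set $\mu=1$ GeV and $\alpha_s=0.47$. We also keep the two quantitative criteria of that paper. The condensate fraction of $\Pi$ (CVG) must be at most $30\%$, and the pole contribution ${\rm PC}=\Pi(\omega_c,T)/\Pi(\infty,T)$ at least $20\%$.

We evaluate all nonstrange multiplets at $T=0.56$ GeV and $\omega_c=3.08$ GeV, close to the center of the $\Lambda_c$ window of Ref.~\cite{Chen}. Only a few numbers are needed. At $\omega_c/T=5.5$, the threshold retains the fractions $0.1905$, $0.1056$ and $0.0538$ of the integrals of $\omega^7$, $\omega^8$ and $\omega^9$. The mean of $\ln(\omega/\mu)$ is $0.891$ in the first integral and $0.928$ in the second. It is $1.436$ in the first integral without a threshold. Table~\ref{tab:num} follows from these, with $\overline\Lambda=\partial\ln\Pi/\partial(-2/T)$.

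\begin{table}[htb]
\caption{Results at $T=0.56$ GeV and $\omega_c=3.08$ GeV. Arrows lead from lowest order (LO) to $\mathcal O(\alpha_s)$ (NLO), and $\kappa$ is the factor multiplying the perturbative term. The splitting (a) uses only the condensate term of Eq.~(\ref{eq:sigma}) and the LO $\Pi$, as in Ref.~\cite{Chen}. The splittings (b) and (c) use both terms, divided by the LO and the NLO $\Pi$, respectively. None is quoted for the last doublet, which fails both criteria.}
\label{tab:num}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|cc|cc|ccc}
\hline\hline
&&&&&&\multicolumn{3}{c}{$\Delta m$ (MeV)}\\
Multiplet&$\kappa$&CVG (\%)&PC (\%)&$\overline\Lambda$ (GeV)&$f_{\rm NLO}/f_{\rm LO}$&(a)&(b)&(c)\\
\hline
$[\bar{\bf 3}_F,1,0,\lambda]$&2.88&$45\to22$&$30\to25$&$1.12\to1.18$&1.6&24&40&19\\
$[{\bf 6}_F,0,1,\lambda]$&2.55&$31\to15$&$25\to23$&$1.17\to1.20$&1.5&--&--&--\\
$[{\bf 6}_F,1,1,\lambda]$&2.48&$49\to28$&$31\to26$&$1.09\to1.15$&1.5&34&55&31\\
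$[{\bf 6}_F,2,1,\lambda]$&2.42&$28\to14$&$25\to22$&$1.15\to1.19$&1.5&79&129&64\\
\hline
$[{\bf 6}_F,1,0,\rho]$&2.46&$29\to14$&$25\to22$&$1.16\to1.20$&1.5&19&77&38\\
$[\bar{\bf 3}_F,0,1,\rho]$&2.23&$74\to56$&$47\to35$&$1.06\to1.10$&1.2&--&--&--\\
$[\bar{\bf 3}_F,1,1,\rho]$&2.52&$24\to11$&$24\to22$&$1.17\to1.20$&1.6&50&124&57\\
$[\bar{\bf 3}_F,2,1,\rho]$&2.06&$102\to33$&$10\to15$&$1.19\to1.23$&1.9&--&--&--\\
\hline\hline
\end{tabular}
\end{table}

At lowest order exactly three multiplets pass both criteria, and they are the three selected in Ref.~\cite{Chen}. For $[\bar{\bf 3}_F,1,1,\rho]$ we recover $\overline\Lambda=1.17$ GeV and $\Delta m=50$ MeV, against $1.16$ GeV and $49$ MeV there. The new terms have four consequences.

\begin{enumerate}
\item All four $\lambda$-mode currents pass both criteria at order $\alpha_s$. For $[\bar{\bf 3}_F,1,0,\lambda]$ this already happens at $\alpha_s\simeq0.23$, half the value used. The absence of a window at lowest order is therefore no evidence against a $\lambda$-mode $\Lambda_c(2595)$ and $\Lambda_c(2625)$.

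\item For the six multiplets that pass, $\overline\Lambda$ rises by about $30$--$60$ MeV at fixed threshold. Their decay constants rise by $50$--$60\%$. This matters for light-cone sum rules that take $f$ as an input, where the corresponding corrections to the numerator should be included as well.

\item One-gluon exchange distinguishes the two modes. It is $0.6$ times the condensate term for the $\lambda$-mode doublets, but $1.5$ times for $[\bar{\bf 3}_F,1,1,\rho]$. The $\rho$-mode $\Lambda_c$ splitting is then three times the $\lambda$-mode one, with either denominator. The measured $36$ MeV~\cite{pdg} lies within the $\lambda$-mode range of $19$--$40$ MeV and below the $\rho$-mode range of $57$--$124$ MeV. This favors the quark-model assignment.

\item For $[{\bf 6}_F,1,0,\rho]$ the perturbative term is $3.2$ times the condensate term. The splitting of $13$--$15$ MeV found for this $\Sigma_c$ doublet in Refs.~\cite{Chen,Zhang} thus omits the larger contribution. We find $38$--$77$ MeV, in line with the larger splitting of Ref.~\cite{Wang}.
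\end{enumerate}

The $\mathcal O(\alpha_s)$ coefficients in Table~\ref{tab:coef} are exact in the stated scheme. Table~\ref{tab:num} is a comparison at one point, not a fit, and it has the following limitations. The corrections exceed $100\%$, as they do for the ground states~\cite{GKY}, so convergence of the series is not established. We have not computed radiative corrections to the condensate terms, including those of order $\alpha_s\langle\bar qq\rangle^2$. Equation~(\ref{eq:sigma}) omits higher condensates, and its first term depends on the continuum prescription. Its $\mathcal O(\alpha_s^2)$ correction is unknown, and the spread between (b) and (c) is only an indication of that uncertainty. We have not corrected the kinetic-energy sum rule, and so quote $\overline\Lambda$ rather than absolute masses.

In summary, we have obtained the $\mathcal O(\alpha_s)$ perturbative terms of the static and chromomagnetic sum rules for every $P$-wave multiplet. They remove the two reasons, a working window and a matching splitting, for which the lowest-order analysis singled out the $\rho$ mode. The coefficients do not depend on $m_Q$, and they are the $m_s^0$ terms for strange quarks. They therefore apply unchanged to the $\Xi_c$, $\Xi_c'$, $\Omega_c$ and bottom sum rules of Refs.~\cite{Chen,Mao,anti,Zhang}.

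\appendix

\section{The heavy--light correlator with angular momentum $3/2$}
\label{app:hl}

We compute the difference between the relative corrections to $\rho_\chi$ and $\rho_\psi$. Infrared singularities cancel in this difference, separately for real and virtual gluons. We use Dirac notation and $E=\omega/2$.

{\it Real emission.} In radiation gauge the static quark does not radiate. Let the quark and gluon have momenta $p$ and $k$, with $q=p+k$. The amplitudes for $\psi$ and $P^i\psi$ are
\begin{equation}
e\,\bar u(p)\frac{\slashed\varepsilon\slashed q}{q^2}\,,\qquad e\,\bar u(p)\left[\frac{\slashed\varepsilon\slashed q}{q^2}\,q^i-\varepsilon^i\right].
\end{equation}
We square them, sum over polarizations and $i$, and take $\frac14{\rm Tr}[\gamma^0\cdots]$ on the open index. Without the factor $e^2$ this gives
\begin{equation}
A_\psi=\frac{4Ep_\perp^2+2k_0q^2}{q^4}\,,\qquad A_P=(E^2-q^2)A_\psi+\frac{2(E+p_0)p_\perp^2}{q^2}+2p_0\,.
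\end{equation}
Here $p_\perp^2=p_0q^2/k_0-q^4/(4k_0^2)$ is the squared momentum transverse to $\bm k$, and $q^2=2p_0k_0(1-\cos\theta)$.

By Eq.~(\ref{eq:split}), $A_\chi=A_P-E^2A_\psi/3$. Hence
\begin{equation}
A_\chi-\tfrac23E^2A_\psi=p_0(1-\cos\theta)-2k_0\,.
\end{equation}
The phase space is $p_0k_0\,dp_0\,d\cos\theta/(32\pi^4)$ with $p_0+k_0=E$, so the integral is $-e^2E^4/(192\pi^4)$. Dividing by the Born term $\frac23E^4/(4\pi^2)$ gives $-a/2$.

{\it Virtual correction.} We use Feynman gauge and $d=4-2\epsilon$. The gluon from $D^i$ does not couple to the static line, and its loop with the on-shell light quark is scaleless. The external-leg factors cancel in the difference. Only the exchange diagram remains, in which $p^i$ is replaced by $p^i+l^i$. The extra term is
\begin{equation}
\Delta^i=ie^2\mu^{2\epsilon}\int\frac{d^dl}{(2\pi)^d}\frac{l^i(\slashed p+\slashed l)\slashed v\,u}{l^2(p+l)^2(-v\cdot l)}\,.
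\end{equation}
With Feynman parameters and $\mathcal F=\lambda^2-2x\lambda E-i0$,
\begin{align}
\Delta^i&=-a(4\pi\mu^2)^\epsilon\int_0^1\!dx\int_0^\infty\!d\lambda\left[\frac{\Gamma(\epsilon)}{\mathcal F^\epsilon}\gamma^i\slashed v+\frac{2\Gamma(1+\epsilon)}{\mathcal F^{1+\epsilon}}\,x\big(2(1-x)E+\lambda\big)p^i\right]u\nonumber\\
&=-\frac{a\,\mathcal N}{\epsilon}\left[\frac{E\gamma^i\slashed v}{2(1-2\epsilon)(1-\epsilon)}+\left(\frac{2}{1-2\epsilon}-\frac{1}{2(1-\epsilon)}\right)p^i\right]u\,,
\end{align}
where $\mathcal N=(4\pi)^\epsilon\Gamma(1-\epsilon)\Gamma(1+2\epsilon)(-2E/\mu)^{-2\epsilon}$. As a check, $\gamma^i\Delta^i=0$ for all $\epsilon$, as the equation of motion requires.

The $\gamma$-traceless projection removes the first term. After $\overline{\rm MS}$ subtraction, the second changes the amplitude by the relative amount $a[3\ln(-2E/\mu)-7/2]$. Twice its real part, added to the real emission, is
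\begin{equation}
a\left(6\ln\frac\omega\mu-\frac{15}{2}\right).
\end{equation}
Adding this to the bracket in Eq.~(\ref{eq:rpsi}) gives Eq.~(\ref{eq:rchi}).

\section{The spin-two light correlator}
\label{app:ll}

We compute the difference between the relative corrections for $O^{\mu\nu}O_{\mu\nu}$ and for the vector current.

{\it Real emission.} Let $y_1=2p_1\cdot k/s$, $y_2=2p_2\cdot k/s$ and $y_3=1-y_1-y_2$. Before symmetrization the amplitude is
\begin{equation}
\mathcal M^{\mu\nu}=\bar u(p_1)\left[\frac{\slashed\varepsilon(\slashed p_1+\slashed k)\gamma^\mu}{sy_1}(p_1+k-p_2)^\nu-\frac{\gamma^\mu(\slashed p_2+\slashed k)\slashed\varepsilon}{sy_2}(p_1-p_2-k)^\nu-2\gamma^\mu\varepsilon^\nu\right]v(p_2)\,.
\end{equation}
Relative to the Born term, real emission contributes $a\int dy_1dy_2\,R$. For the vector current,
\begin{equation}
R_V=\frac{2y_2}{y_1}+\frac{2y_1}{y_2}+\frac{4y_3}{y_1y_2}\,.
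\end{equation}
In $\mathcal M^{\mu\nu}\mathcal M^*_{\mu\nu}$ these three terms are multiplied by $1-2y_1$, $1-2y_2$ and $y_3$, respectively. The contact term adds $16y_3$. Its interference with the other two adds $4y_3(1-2y_1)/y_1+(1\leftrightarrow2)$. The total is
\begin{equation}
R=R_V-4(y_1+y_2)\,,
\end{equation}
and the difference integrates to $-4a/3$.

The symmetric and antisymmetric parts each supply half of the Born term. The antisymmetric part is the curl of the axial current, so it contributes nothing to the difference. The symmetric part therefore receives $-8a/3$.

{\it Virtual correction.} Contract both indices with a light-like vector. The diagrams with a gluon from $\overleftrightarrow D$ are scaleless. The vertex diagram of the vector current is
\begin{equation}
2a(4\pi)^\epsilon\Gamma(1+\epsilon)\left(\frac{-s}{\mu^2}\right)^{-\epsilon}\int_{x+y\le1}\frac{dx\,dy}{(xy)^\epsilon}\left[\frac{(1-\epsilon)^2}{\epsilon}+\epsilon-\frac{(1-x)(1-y)}{xy}\right].
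\end{equation}
For $O^{\mu\nu}$ the shift of the loop momentum multiplies the integrand by $1-x-y$. The other terms in the loop momentum vanish because the vector is light-like. By symmetry, the difference is the same integral with an extra factor $-2x$.

The bracket equals $1/\epsilon-3-(1-x-y)/(xy)+\mathcal O(\epsilon)$. With weight $x$ its integral is
\begin{equation}
\frac16\left(\frac1\epsilon-\frac13\right)+\frac12\left(\frac1\epsilon+3\right)=\frac{2}{3\epsilon}+\frac{13}{9}\,.
\end{equation}
The renormalized difference of the form factors is thus $a[\frac83\ln(-s/\mu^2)-\frac{52}{9}]$; for these form factors see also Ref.~\cite{Ahmed}. The constant in the spectral density is $3-\frac83-\frac{104}{9}=-\frac{101}{9}$, and the logarithm has coefficient $\frac{16}{3}$, as stated in Eq.~(\ref{eq:light}).

Finally we check the use of conformal symmetry. With $q$ the total momentum,
\begin{equation}
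q_\mu\mathcal M^{(\mu\nu)}=2\,\bar u(\slashed\varepsilon k^\nu-\slashed k\varepsilon^\nu)v\,.
\end{equation}
Its square shows that the spin-one and spin-zero parts of the contracted density are $-4a/5$ and $4a/45$. This leaves the constant $-473/45$ for spin two. We integrate these parts over $\bm q$ for the $00$ component. Spin two gives $-11/15-32L/3$ and the other two give $328/45$. Their sum is again $59/9-32L/3$.

\end{document}
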